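\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assump}{Assumption A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\dimP}{\dim_{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Singular sets and regular boundary points for parabolic systems with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic systems $\partial_tu=\div a(x,t,u,Du)$ with Orlicz growth of lower exponent $p>\frac{2n}{n+2}$, whose coefficients are continuous in $(x,u)$ and only measurable in $t$. For nondegenerate systems, under a scale invariant continuity condition on $D_\xi a$, the singular set has parabolic Hausdorff dimension at most $n+2-\min\{p,2\}$, and at most $n$ if $a$ does not depend on $u$. These bounds do not involve the modulus of continuity of the coefficients. Without the scale invariant condition, we prove that almost every lateral boundary point is regular when the coefficients are H\"older continuous with any exponent. This was known for quadratic growth and exponents above $\frac12$.
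\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the singular set of weak solutions $u:\Omega_T\to\R^N$ to
\begin{equation}\label{system}
\partial_tu-\div a(x,t,u,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, and $a$ grows like the derivative of an Orlicz function $\phi$; see Assumption A. Singularities occur even for stationary solutions of autonomous systems \cite{Min06}. One therefore asks how large the singular set can be, and whether it can fill the lateral boundary.

Duzaar and Mingione \cite{DM} introduced the $\A$-caloric approximation and used it to prove that, for quadratic growth, $Du$ is H\"older continuous outside a closed null set. The result was extended to superquadratic and subquadratic growth in \cite{DMS,Sch11}, to degenerate diffusion in \cite{BDM13,Bau}, and to Orlicz growth in \cite{FILV,OSS}. For merely continuous coefficients, partial H\"older continuity of $u$ was obtained in \cite{BFM}.

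The dimension estimates known to us \cite{DM,DMS,Sch10,TZ} follow Mingione's elliptic method \cite{Min03}, which rests on fractional differentiability of $Du$. For quadratic growth and $\alpha$-H\"older coefficients $a(x,t,Du)$ it gives the parabolic dimension $n+2-2\alpha$, up to a small gain. It gives nothing for continuous coefficients. The lateral boundary has parabolic dimension $n+1$. Accordingly, B\"ogelein, Duzaar and Mingione \cite{BDM1,BDM2} proved that almost every lateral boundary point is regular for quadratic growth and $\alpha>\frac12$, the threshold found in the elliptic case in \cite{DKM}; see \cite[Section 6.3]{Beck} for a discussion of this barrier. To our knowledge, the existence of regular lateral boundary points for general parabolic systems has remained open both for $\alpha\le\frac12$ and for nonquadratic growth.

In this paper we give dimension bounds that do not depend on the continuity of the coefficients, and we settle the boundary problem. Below, $p>\frac{2n}{n+2}$ is the lower growth exponent of $\phi$, and $\mu\in[0,1]$ is the degeneracy parameter. We speak of the \emph{H\"older case} if the modulus of continuity of $a$ in $(x,u)$ is $\omega(s)=\min\{1,s^\alpha\}$ for some $\alpha\in(0,1)$. A point is \emph{regular} if it has a neighbourhood in which $u\in C^{\beta,\beta/2}$ for every $\beta<1$ and, in the H\"older case, $Du$ is H\"older continuous. The other points form the singular set $\Sigma$. With $Q_r(z)$ the standard parabolic cylinder, set
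\[
Z:=\Big\{z:\ \lim_{r\to0}\fint_{Q_r(z)}\phi(\mu+|Du|)=0\Big\}.
\]
This set is empty if $\mu>0$.

\begin{theorem}\label{thm:int}
Let $u$ be a weak solution to \eqref{system} under {\rm(A1)--(A3)}. Then
\[
\dimP(\Sigma\setminus Z)\le n+2-\min\{p,2\}.
\]
If $a$ does not depend on $u$, then $\dimP(\Sigma\setminus Z)\le n$.
\end{theorem}

For the degenerate systems whose partial regularity is known, the set $Z$ can be removed.

\begin{corollary}\label{cor:deg}
Let $\mu=0$ and assume {\rm(A1)--(A3)}. If the hypotheses of \cite[Theorem 1.1]{OSS} also hold, then $Du$ is locally H\"older continuous outside a closed set of parabolic dimension at most $n$. Under those of \cite[Theorem 1]{Bau}, the same is true with $n+2-\min\{p,2\}$.
\end{corollary}

At the boundary, neighbourhoods are taken relative to $\overline\Omega\times(0,T)$.

\begin{theorem}\label{thm:bdry}
Assume {\rm(A1)} and {\rm(A2)} with $\mu>0$, in the H\"older case with any $\alpha\in(0,1)$. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain. Let $u$ be a weak solution to \eqref{system} with $u=u_0$ on $\partial\Omega\times(0,T)$, where $u_0,Du_0\in C^{\alpha,\alpha/2}(\overline{\Omega_T})$ and $\partial_tu_0\in L^\infty(\Omega_T)$.
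\begin{itemize}
\item[(i)] Under {\rm(A3)}, the bounds of Theorem~\ref{thm:int} hold for the singular set in $\overline\Omega\times(0,T)$.
\item[(ii)] Under the weaker condition {\rm(A3$'$)}, almost every point of $\partial\Omega\times(0,T)$, with respect to surface measure, is regular.
\end{itemize}
\end{theorem}

Condition (A3) is a scale invariant continuity of $D_\xi a$, of the type assumed in \cite{FILV,OSS}. It is stronger than what is needed in \cite{DM,DMS}. Condition (A3$'$) holds whenever $D_\xi a$ is continuous up to the boundary. We do not know whether the dimension bounds are optimal.

Our method starts from the work of Ok, Scilla and Stroffolini \cite{OSS}, which builds on \cite{BDM13,DLSV}. They measure the excess relative to the mean gradient in $\phi$-intrinsic cylinders. When this ratio is small, they linearize by an $\A$-caloric approximation that is based on duality and gives closeness of the gradients, with constants depending on $\phi$ only through its exponents. We use this uniformity for \emph{large} gradients, and obtain a regularity criterion that needs no bound on the mean of $Du$. Around a singular point, therefore, the excess is comparable to the full energy in every small intrinsic cylinder.

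In this second regime we count cylinders. Comparison with a frozen system shows that the singular subcylinders of relative radius $\theta$ carry a fraction at most $c\theta^2|\log\theta|$ of the energy, although their shapes may differ by powers of $\theta$. The coefficients only determine the scale at which the count starts. The selection of intrinsic cylinders is in the spirit of \cite{KL,AM,Schw}. Scale by scale counting also underlies the porosity argument of \cite{KM} for Lipschitz minimizers of quasiconvex integrals; see \cite{DKMS} for the recent removal of the Lipschitz assumption there.

\medskip
\textit{Overview of the paper.} Section~\ref{S2} contains the notation and the assumptions. The caloric approximation is proved in Section~\ref{S3}, and the comparison with frozen systems in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} treat the two regimes. In Section~\ref{S7} we iterate and prove the main results.

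\section{Preliminaries}\label{S2}

\subsection{Notation}
Let $\R^n_+=\{x_n>0\}$ and $\Gamma=\{x_n=0\}\times\R$. For $z=(x,t)$ with $x_n\ge0$ we write $B_r^+(x)=B_r(x)\cap\R^n_+$ and
\[
Q^\lambda_r(z):=B_r^+(x)\times\Big(t-\frac{\lambda^2r^2}{\phi(\lambda)},\,t+\frac{\lambda^2r^2}{\phi(\lambda)}\Big),\qquad Q_r(z):=Q^1_r(z).
\]
This covers interior and boundary cylinders at once. The \emph{core} of $Q=Q_r^\lambda(z)$ is the closure $\widehat Q$ of $Q^\lambda_{r/8}(z)$, and its \emph{weight} is
\[
W(Q):=\lambda^2r^{n+2}\sim\phi(\lambda)|Q|.
\]
The mean of $f$ over $Q$ is $(f)_Q$. The symbol $\dimP$ denotes Hausdorff dimension for the metric $\max\{|x-y|,|t-s|^{1/2}\}$. Constants $c$, and those implicit in $\sim$, depend only on $n,N,p,q,\nu,L$ and on $K$ where it appears. Constants $C$ may also depend on $u$ and on parameters already fixed.

\subsection{Orlicz functions}
Throughout, $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ is an $N$-function with
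\begin{equation}\label{pq}
\phi(1)=1,\qquad \frac{2n}{n+2}<p\le1+\frac{t\phi''(t)}{\phi'(t)}\le q .
\end{equation}
Lowering $p$ and raising $q$ if necessary, \emph{we assume from now on that $p\le2\le q$}. We put
\[
\gamma_*:=\tfrac{(n+2)p}2-n\in(0,2].
\]
The value $\phi(t)$ lies between $t^p$ and $t^q$, and $\phi'(t)^{q'}\le c\phi(t)$ for $t\ge1$. The conjugate function satisfies $\phi^*(\phi'(t))\sim\phi(t)$.

For $b\ge0$ the shifted function $\phi_b$ is given by $\phi_b'(t)=\phi'(b+t)t/(b+t)$. It has the same exponents $p,q$, and
\begin{equation}\label{shift}
\phi_b(t)\sim\frac{\phi(b+t)}{(b+t)^2}\,t^2,\qquad \phi_b'(t)s\le\eps\phi_b(s)+c_\eps\phi_b(t).
\end{equation}
We also use $V(\xi):=\big(\phi'(\mu+|\xi|)/(\mu+|\xi|)\big)^{1/2}\xi$. This is a homeomorphism of $\R^{Nn}$, and $\phi(\mu+|\xi|)\sim\phi(\mu)+|V(\xi)|^2$. For these facts and for \eqref{mono} below, see \cite{DE}.

\subsection{Assumption and weak solutions}
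\begin{assump}
The field $a:\overline\Omega\times(0,T)\times\R^N\times\R^{Nn}\to\R^{Nn}$ is measurable in $t$, continuous in the other variables, and $C^1$ in $\xi$ where $\mu+|\xi|>0$. The functions $\omega,\varpi:(0,\infty)\to(0,1]$ are nondecreasing and tend to $0$ at $0$, and $0<\nu\le L$.
\begin{itemize}
\item[(A1)] $|a|+(\mu+|\xi|)|D_\xi a|\le L\phi'(\mu+|\xi|)$, and $D_\xi a\,\xi':\xi'\ge\nu\phi''(\mu+|\xi|)|\xi'|^2$ for all $\xi'$.
\item[(A2)] $|a(x,t,u,\xi)-a(y,t,v,\xi)|\le L\,\omega(|x-y|+|u-v|)\,\phi'(\mu+|\xi|)$.
\item[(A3)] If $|\xi-\xi'|\le\frac12(\mu+|\xi|)$, then
\[
|D_\xi a(x,t,u,\xi)-D_\xi a(x,t,u,\xi')|\le L\,\varpi\Big(\frac{|\xi-\xi'|}{\mu+|\xi|}\Big)\phi''(\mu+|\xi|).
\]
\end{itemize}
Condition (A3$'$) means that, for each $M$, (A3) holds for $|u|,|\xi|\le M$ with a function $\varpi$ depending on $M$.
\end{assump}

Conditions (A1) and (A2) are always in force. For $A=a(x,t,u,\cdot)$, (A1) gives
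\begin{equation}\label{mono}
\begin{gathered}
(A(\xi)-A(\xi')):(\xi-\xi')\sim|V(\xi)-V(\xi')|^2\sim\phi_{\mu+|\xi|}(|\xi-\xi'|),\\
|A(\xi)-A(\xi')|\le c\,\phi'_{\mu+|\xi|}(|\xi-\xi'|).
\end{gathered}
\end{equation}
Distinguishing whether $|\xi-\xi'|\le\delta(\mu+|\xi|)$ or not, we deduce from \eqref{shift} that for $\delta\in(0,1]$
\begin{equation}\label{unshift}
\phi(|\xi-\xi'|)+\phi^*(|A(\xi)-A(\xi')|)\le c\delta\phi(\mu+|\xi|)+c\delta^{-2}|V(\xi)-V(\xi')|^2 .
\end{equation}

A \emph{weak solution} is a distributional solution with $u\in C_tL^2_x$ and $\phi(|Du|)\in L^1$. These conditions are local in Theorem~\ref{thm:int} and hold up to $\partial\Omega$ in Theorem~\ref{thm:bdry}. Energy estimates are justified by Steklov averages as usual.

\subsection{Intrinsic cylinders}\label{local}
We work in the following local setting. Let $\mathcal O$ be the product of a ball and a bounded interval. The map $u$ is a weak solution in $\mathcal O^+=\mathcal O\cap\{x_n>0\}$, it vanishes on the possibly empty set $\mathcal O\cap\Gamma$, and
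\[
g:=\phi(\mu+|Du|)\in L^1(\mathcal O^+).
\]
We only consider cylinders which, before intersection with $\R^n_+$, lie compactly in $\mathcal O$. We call $Q=Q_r^\lambda(z)$ \emph{subintrinsic} if $\fint_Qg\le\phi(\lambda)$, and \emph{intrinsic} if equality holds.

Given $Q^\lambda_r(z_0)$, the substitution
\[
\tilde u(y,s)=\frac{u\big(ry,\,t_0+s\lambda^2r^2/\phi(\lambda)\big)}{r\lambda},\qquad\tilde\phi(s)=\frac{\phi(\lambda s)}{\phi(\lambda)},\qquad\tilde\mu=\frac\mu\lambda
\]
turns the cylinder into one with $r=\lambda=1$. It preserves \eqref{pq}, (A1) and (A3). We refer to it as \emph{normalization}.

If $\partial_tw=\div F$ in $Q=Q^\lambda_r$ and $1\le s\le2$, then
\begin{equation}\label{poin}
\Big(\fint_Q|w-(w)_Q|^s\Big)^{1/s}\le cr\Big(\fint_Q|Dw|^s\Big)^{1/s}+\frac{cr\lambda^2}{\phi(\lambda)}\fint_Q|F|.
\end{equation}
To see this, apply Poincar\'e's inequality on each slice, and use the equation to bound the variation in time of a smoothly weighted spatial mean.

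\begin{lemma}\label{select}
Consider cylinders with radii in $[r,2r]$, parameters in $[\lambda,2\lambda]$, and centres in a bounded set. There is a finite subfamily, with overlap at most $c$, whose cores cover all the centres.
\end{lemma}

\begin{proof}
Choose successively a cylinder whose centre lies in none of the cores already chosen. After normalization, all cylinders have size $\sim1$ and the chosen centres are $c^{-1}$-separated.
\end{proof}

\begin{lemma}\label{standard}
Let $z$ lie in the cores of cylinders $Q^{(k)}$ with radii $r_k=\theta^kr_0$, $\theta\in(0,1)$, and parameters $\lambda_k$. Suppose that $\fint_{Q^{(k)}}g\le K\phi(\lambda_k)$ and $C^{-1}\le\lambda_{k+1}/\lambda_k\le C$. If $\lambda_k\to0$, then $z\in Z$. If $\lambda_k\le Cr_k^{-\delta}$, then $\fint_{Q_\rho(z)}g\le C\rho^{-c\delta}$ for all small $\rho$.
\end{lemma}

\begin{proof}
Put $\rho_k=\frac12r_k\min\{1,\lambda_k/\sqrt{\phi(\lambda_k)}\}$. Then $Q_{\rho_k}(z)\subset Q^{(k)}$, and so
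\[
\fint_{Q_{\rho_k}(z)}g\le c\lambda_k^2(r_k/\rho_k)^{n+2}\le c\max\{\lambda_k^{\gamma_*},\lambda_k^{c}\}.
\]
Both claims follow, since $\rho_k\le r_k$ and $\rho_{k+1}\ge C^{-1}\rho_k$.
\end{proof}

\section{$\A$-caloric approximation}\label{S3}

Let $\A=\A(t)$ be measurable, with $|\A|\le L$ and $\A\xi:\xi\ge\nu|\xi|^2$. The following estimates are a special case of the half-space theorems of Dong and Kim \cite{DK}.

\begin{lemma}\label{CZ}
Let $1<m<\infty$, let $I$ be an interval of length at most $2$, and let $G,f_0\in L^m(\R^n_+\times I)$. The system $\partial_tf-\div(\A Df)=\div G+f_0$, with zero initial and lateral values, has a unique solution in $L^m(I;W_0^{1,m}(\R^n_+))$, and
\[
\|f\|_m+\|Df\|_m\le c_m(\|G\|_m+\|f_0\|_m).
\]
If $G=0$, then also $\|D^2f\|_m+\|\partial_tf\|_m\le c_m\|f_0\|_m$.
\end{lemma}

For $m<2$ the first estimate is the dual of the $L^{m'}$ estimate for the backward adjoint system. We use it as in \cite[Sections 3 and 5]{OSS}: the gradients are first compared in a small Lebesgue space, and higher integrability then upgrades the comparison. Our defect is a function in $L^s$, so the dual solutions need not be truncated. Set
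\[
s_0:=\min\{p,q'\},\qquad s:=\tfrac12(1+s_0).
\]

\begin{lemma}[$\A$-caloric approximation]\label{approx}
Let $\psi$ satisfy \eqref{pq}, and let $\sigma>0$ and $\rho\in[\frac18,1]$. Let $Q_\rho=Q_\rho(z_0)$, where $x_{0,n}\ge\rho$ or $x_{0,n}\le\rho/4$. Suppose that
\[
\partial_tw-\div(\A Dw)=\div R\quad\text{in }Q_\rho,
\]
that $w=0$ on $\Gamma$ in the second case, and that
\[
\fint_{Q_\rho}\psi(|Dw|)+\fint_{Q_{\rho/2}}\psi(|Dw|)^{1+\sigma}\le K,\qquad\|R\|_{L^s(Q_\rho)}\le\delta\le1 .
\]
Then there is an $\A$-caloric map $h$ such that, with $c$ also depending on $\sigma$,
\[
\|Dh\|_{C^{1/2,1/4}(Q_{\rho/4})}\le c,\qquad\fint_{Q_{\rho/4}}\psi(|Dw-Dh|)\le c\,\delta^{\frac{\sigma}{2+2\sigma}}.
\]
\end{lemma}

\begin{proof}
Let $f$ be given by Lemma~\ref{CZ} with $m=s$, $G=R\chi_{Q_\rho}$ and $f_0=0$. Then $\|Df\|_s\le c\delta$. The map $h=w-f$ is $\A$-caloric in $Q_\rho$, and $\|Dh\|_{L^s(Q_\rho)}\le c$. We also have $\|h\|_{L^s(Q_\rho)}\le c$. In the second case this follows from the zero trace. In the first it follows from \eqref{poin}, after subtracting a constant from $h$.

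Since $\A$ does not depend on $x$, the product of $h$ and a cut-off function solves the system of Lemma~\ref{CZ} with $G=0$ and $|f_0|\le c(|h|+|Dh|)$. By that lemma and the parabolic Sobolev embedding, the reciprocal of the local integrability exponent of $(h,Dh)$ can be lowered by $\frac1{n+2}$. After finitely many steps $D^2h$ and $\partial_th$ are locally bounded in $L^{2(n+2)}$, which gives the H\"older estimate.

It follows that $\fint_{Q_{\rho/4}}\psi(|Df|)^{1+\sigma}\le c$. By the inequalities of H\"older and Chebyshev,
\[
\fint_{Q_{\rho/4}}\psi(|Df|)\le\psi(\sqrt\delta)+c\,\big|\{|Df|>\sqrt\delta\}\big|^{\frac\sigma{1+\sigma}}\le c\,\delta^{\frac{\sigma}{2+2\sigma}}.\qedhere
\]
\end{proof}

\section{Higher integrability and comparison estimates}\label{S4}

\begin{lemma}\label{high}
Let $\psi$ satisfy \eqref{pq} and let $b\ge0$. Let $w$ be a weak solution to $\partial_tw=\div F$ in $Q_\rho(z_0)$, vanishing on the part of $\Gamma$ inside $B_\rho(x_0)\times\R$. Suppose that
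\[
|F|\le L\psi'(b+|Dw|),\qquad F:Dw\ge\nu\psi(|Dw|)-L\psi(b),\qquad\fint_{Q_\rho}\psi(b+|Dw|)\le K.
\]
Then $\fint_{Q_{\rho/2}}\psi(b+|Dw|)^{1+\sigma}\le c$ for some $\sigma=\sigma(n,N,p,q,\nu,L)>0$.
\end{lemma}

\begin{proof}
For $b=0$ and full cylinders this is the main theorem of H\"ast\"o and Ok \cite{HO}. Note that such a flux can be written as $\psi'(|Dw|)|Dw|^{-1}M(z)Dw$ with $M$ measurable, bounded and uniformly positive. Near $\Gamma$, extend $w$ and the tangential columns of $F$ oddly in $x_n$, and the normal column evenly. This gives a solution with the same structure in the full cylinder. If $b>0$, append to $w$ the component $bx_1$, with the constant flux $(L+1)\psi'(b)e_1$. The enlarged system satisfies the hypotheses with $b=0$.
\end{proof}

Next we estimate second derivatives up to $\Gamma$ for frozen systems. Related tests and approximations appear in \cite{BR}.

\begin{lemma}\label{second}
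Let $A(t,\xi)$ satisfy {\rm(A1)}. Let $v$ be a weak solution to $\partial_tv=\div A(t,Dv)$ in $Q_{1/2}(z_0)$, vanishing on the part of $\Gamma$ inside $B_{1/2}(x_0)\times\R$. If $\fint_{Q_{1/2}}\phi(\mu+|Dv|)\le K$, then
\[
\int_{Q_{1/4}}|D[V(Dv)]|^2\le c.
\]
\end{lemma}

\begin{proof}
\textit{Step 1. (A priori estimate)} Suppose that $\mu>0$, that $D_\xi A$ is bounded, and that $\partial_tv$, $\partial_tDv$ and $D^2v$ belong to $L^2(Q_{1/3})$. Let $\eta$ be a cut-off function for $Q_{1/3}$, equal to $1$ on $Q_{1/4}$ and not required to vanish on $\Gamma$. Let $m$ be large, and put $b=\phi''(\mu+|Dv|)$.

Multiply the system by $-D_j(\eta^mD_jv)$, without summation. Since $\partial_tv=0$ on $\Gamma$, for every $j\le n$ we get
\[
\frac12\frac{d}{dt}\int\eta^m|D_jv|^2dx+\int\div A(t,Dv)\cdot D_j(\eta^mD_jv)\,dx=\frac m2\int\eta^{m-1}\partial_t\eta\,|D_jv|^2dx .
\]
If $j<n$, then $\eta^mD_jv$ has zero trace. The second integral then equals $\int D_j[A(t,Dv)]:D(\eta^mD_jv)\,dx$, which is at least
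\[
\int\nu\eta^mb|DD_jv|^2-c\eta^{m-1}b|DD_jv||Dv|\,dx .
\]
If $j=n$, we expand the divergence and use (A1) with $\xi'=D_{nn}v\otimes e_n$. Writing $D'$ for the tangential gradient, we find that the second integral is at least
\[
\int\nu\eta^mb|D_{nn}v|^2-c\eta^mb|D'Dv||D_{nn}v|-c\eta^{m-1}b|D^2v||Dv|\,dx .
\]
Add a small multiple of the inequality for $j=n$ to the others. Young's inequality and $b|Dv|^2\le c\phi(\mu+|Dv|)$ give
\begin{equation}\label{Y}
Y:=\sup_t\int\eta^m|Dv|^2dx+\int\eta^mb|D^2v|^2dz\le c+c\int\eta^{m-1}|Dv|^2dz .
\end{equation}

If $p=2$, the last integral is at most $c$. If $p<2$, choose $d\ge n$ with $d>2$ and $p>\frac{2d}{d+2}$, and put $G=(|Dv|^{p/2}-1)_+$. Then $G^2\le\phi(|Dv|)$ and $|DG|^2\le cb|D^2v|^2$. The inequalities of H\"older and Sobolev on each slice yield
\[
\int\eta^{m(1+2/d)}G^2|Dv|^{4/d}dz\le Y^{2/d}\int\|\eta^{m/2}G\|^2_{L^{2d/(d-2)}}dt\le c(1+Y)^{1+2/d}.
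\]
Let $\vartheta=(2-p)d/4$, so that $\vartheta(1+\frac2d)<1$. Take $m$ so large that $m-1\ge m\vartheta(1+\frac2d)$. On $\{|Dv|\ge2\}$ we have $|Dv|^2\le c(G^2|Dv|^{4/d})^\vartheta|Dv|^{p(1-\vartheta)}$. By H\"older's inequality, the right side of \eqref{Y} is at most $c(1+Y)^{\vartheta(1+2/d)}$.

In both cases $Y\le c$. This proves the claim, because $|D[V(Dv)]|^2\le cb|D^2v|^2$. We only used the energy of $v$ on $Q_{1/3}$.

\textit{Step 2. (Approximation)} Reflect $v$ and its flux as in Lemma~\ref{high}, and mollify in $(x,t)$ with a kernel that is even in $x_n$. This gives smooth maps $v_\eps$, vanishing on $\Gamma$, with $\partial_tv_\eps=\div F_\eps$. On $Q_{3/8}$ we have $Dv_\eps\to Dv$ in $L^\phi$ and $F_\eps-A(t,Dv_\eps)\to0$ in $L^{\phi^*}$.

Let $\tilde A_k$ be the mollification of $A$ in $(t,\xi)$ at scale $1/k$. It satisfies (A1) with $\mu_k=\mu+1/k$ and comparable constants. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put
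\[
A_k(t,\xi)=\chi\Big(\frac{|\xi|}k\Big)\tilde A_k(t,\xi)+\Lambda\frac{\phi'(k)}k\Big(1-\chi\Big(\frac{2|\xi|}k\Big)\Big)\xi .
\]
Let $\phi^{(k)}$ be the $N$-function whose derivative is $\phi'(t)$ for $t\le k$ and $\phi'(k)t/k$ for $t\ge k$. It satisfies \eqref{pq} except at $t=k$, which is harmless. For a large $\Lambda$ independent of $k$, the field $A_k$ satisfies (A1) with $\phi^{(k)}$ and $\mu_k$, uniformly in $k$. Let $V_k$ be the corresponding function $V$.

Let $w$ solve $\partial_tw=\div A_k(t,Dw)$ in $Q_{3/8}$, with $w=v_\eps$ on the parabolic boundary. The field $A_k$ is smooth, globally Lipschitz and strongly monotone, and the data are smooth. Difference quotients in time therefore give $\partial_tw,\partial_tDw\in L^2(Q_{3/8})$. The elliptic $W^{2,2}$ estimate on each slice then gives $D^2w\in L^2(Q_{1/3})$. So Step 1 applies to $w$.

Test the difference of the two systems with $w-v_\eps$, and use Young's inequality and \eqref{unshift} for $\phi^{(k)}$. For fixed $\eps$, small $\delta$ and large $k$ we obtain
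\[
\int_{Q_{3/8}}|V_k(Dw)-V_k(Dv_\eps)|^2\le c\delta+c_\delta\int_{Q_{3/8}}\phi^*(|F_\eps-A_k(t,Dv_\eps)|).
\]
Here we used that $Dv_\eps$ and $F_\eps$ are bounded, so that the truncation at level $k$ does not affect them. As $k\to\infty$, $A_k(t,Dv_\eps)\to A(t,Dv_\eps)$ boundedly almost everywhere. Hence, along a diagonal sequence, $V_k(Dw)\to V(Dv)$ in $L^2(Q_{3/8})$ and the energies of $w$ are at most $c$. The lemma follows by lower semicontinuity.
\end{proof}

We now freeze the coefficients in $(x,u)$, but not in $t$. With $\sigma$ from Lemma~\ref{high} applied to $u$, let $\sigma_0=\min\{\frac\sigma{2+2\sigma},\frac1{2q}\}$, and set
\[
\kappa(r,\lambda):=\begin{cases}\omega(r)&\text{if $a$ does not depend on $u$},\\ \omega(r+\sqrt{r\lambda})+(r\lambda)^{\sigma_0}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{comp}
Let $Q=Q_r^\lambda(z_0)$ satisfy $\fint_Qg\le K\phi(\lambda)$, and put $A(t,\xi)=a(x_0,t,(u)_Q,\xi)$. Let $v$ solve $\partial_tv=\div A(t,Dv)$ in $Q^\lambda_{r/2}$, with $v=u$ on the parabolic boundary. Then, with $\kappa=\kappa(r,\lambda)$,
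\begin{gather}
\fint_Q|a(x,t,u,Du)-A(t,Du)|\le c\kappa\,\phi(\lambda)/\lambda,\label{c1}\\
\fint_{Q^\lambda_{r/2}}|V(Du)-V(Dv)|^2\le c\kappa\,\phi(\lambda),\label{c2}\\
\fint_{Q^\lambda_{r/4}}|V(Dv)|^2+r^2|D[V(Dv)]|^2\le c\,\phi(\lambda).\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
The map $v$ exists by the Galerkin method and monotonicity \cite{Lions}. Put $\omega_*=\omega(r+|u-(u)_Q|)$, or $\omega_*=\omega(r)$ if $a$ does not depend on $u$. By (A2), the integrand in \eqref{c1} is at most $L\omega_*\phi'(b)$, where $b=\mu+|Du|$. By \eqref{shift},
\[
\omega_*\phi'(b)|Du-Dv|\le\eps\phi_b(|Du-Dv|)+c_\eps\omega_*^2\phi(b).
\]
Testing with $u-v$ and using \eqref{mono}, we get
\begin{equation}\label{c4}
\fint_{Q^\lambda_{r/2}}|V(Du)-V(Dv)|^2\le c\fint_{Q^\lambda_{r/2}}\omega_*^2\,g .
\end{equation}
As $\omega_*\le1$, the mean energy of $v$ is at most $c\phi(\lambda)$. So \eqref{c3} follows from Lemma~\ref{second} after normalization.

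The bounds \eqref{c1} and \eqref{c2} are now clear if $a$ does not depend on $u$, or if $r\lambda\ge1$. Otherwise, \eqref{poin} gives $\fint_Q|u-(u)_Q|\le cr\lambda$. Hence $\omega_*\le\omega(r+\sqrt{r\lambda})$ outside a set of measure at most $c\sqrt{r\lambda}\,|Q|$. On that set we normalize and use H\"older's inequality. For \eqref{c1} we combine it with $\phi'(b)^{q'}\le c(1+g)$, and for \eqref{c4} with Lemma~\ref{high}.
\end{proof}

\section{Nondegenerate regime}\label{S5}

In this regime the excess is small compared with the size of the gradient. We assume (A3) unless otherwise stated, and write
\[
\Phi(z,r,\lambda,\xi):=\frac1{\phi(\lambda)}\fint_{Q_r^\lambda(z)}|V(Du)-V(\xi)|^2 .
\]

\begin{lemma}\label{decay}
There are $\theta_0\in(0,\frac18)$, depending only on $n,N,p,q,\nu,L$, and $\eps_0>0$, depending also on $\varpi$, with the following property. Suppose that
\begin{equation}\label{coupling}
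\lambda/2\le\mu+|\xi|\le2\lambda,
\end{equation}
and that $\Phi=\Phi(z_0,r,\lambda,\xi)$ and $\kappa=\kappa(r,\lambda)$ are at most $\eps_0$. Then there is $\xi'$ such that $\lambda':=\mu+|\xi'|\in[\lambda/4,4\lambda]$, $Q^{\lambda'}_{\theta_0r}(z_0)\subset Q_r^\lambda(z_0)$, and
\[
|\xi'-\xi|\le c\lambda\sqrt{\Phi+\kappa},\qquad\Phi(z_0,\theta_0r,\lambda',\xi')\le\tfrac12\Phi+c\kappa .
\]
\end{lemma}

\begin{proof}
\textit{Step 1. (Scaling)} Normalize, and put $\Psi=\Phi+\kappa$. We have $\fint_{Q_1}g\le c$. Let $A$ and $v$ be as in Lemma~\ref{comp}. By \eqref{mono} and \eqref{c2},
\[
\fint_{Q_{1/2}}\phi_1(|Dv-\xi|)\le c\Psi,\qquad\text{and hence}\qquad\fint_{Q_{1/2}}|Dv-\xi|\le c\sqrt\Psi .
\]
If $x_{0,n}\ge\frac18$, put $\rho=\frac18$ and $\xi_0=\xi$. Otherwise put $\rho=\frac12$ and $\xi_0=(\xi e_n)\otimes e_n$. In the second case $v-\xi x=-\xi x$ on $\Gamma$, so the trace and Poincar\'e inequalities on the slices give $|\xi-\xi_0|\le c\sqrt\Psi$. For small $\eps_0$ we thus have $\frac14\le\mu+|\xi_0|\le4$. Set
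\[
w=\frac{v-\xi_0x}{\sqrt\Psi},\qquad F=\frac{A(t,Dv)-A(t,\xi_0)}{\sqrt\Psi},\qquad\psi(\tau)=\frac{\phi_1(\sqrt\Psi\,\tau)}{\phi_1(\sqrt\Psi)} .
\]
Then $\partial_tw=\div F$, and $w=0$ on $\Gamma$ in the second case. Since $\phi_1(\sqrt\Psi)\sim\Psi$, \eqref{mono} gives $F:Dw\sim\psi(|Dw|)$ and $|F|\le c\psi'(|Dw|)$. Moreover $\fint_{Q_\rho}\psi(|Dw|)\le c$. By Lemma~\ref{high}, $\fint_{Q_{\rho/2}}\psi(|Dw|)^{1+\sigma}\le c$ for some $\sigma>0$.

\textit{Step 2. (Linearization)} Put $\A(t)=D_\xi A(t,\xi_0)$ and $R=F-\A Dw$. Where $|Dw|\le\Psi^{-1/4}$, (A3) gives $|R|\le c\,\varpi(4\Psi^{1/4})|Dw|$. Elsewhere,
\[
|R|\le c\big(\psi'(|Dw|)+|Dw|\big)\le c\,\psi(|Dw|)^{1/s_0}.
\]
Therefore
\[
\int_{Q_\rho}|R|^s\le c\,\varpi(4\Psi^{1/4})^s+c\,\Psi^{(1-s/s_0)/4}.
\]
Given $\eps>0$, we may thus choose $\eps_0$ so small that Lemma~\ref{approx} provides $h$ with $\fint_{Q_{\rho/4}}\psi(|Dw-Dh|)\le\eps$.

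\textit{Step 3. (Decay)} Let $\xi'=\xi_0+\sqrt\Psi\,Dh(z_0)$. Then $|\xi'-\xi|\le c\sqrt\Psi$, and $\lambda'\in[\frac14,4]$ for small $\eps_0$. For small $\theta_0$ we have $Q^{\lambda'}_{\theta_0}\subset Q_{c\theta_0}\subset Q_{\rho/4}$. On this cylinder,
\[
|V(Dv)-V(\xi')|^2\le c\,\phi_1\big(\sqrt\Psi\,|Dw-Dh(z_0)|\big)\le c\Psi\,\psi(|Dw-Dh|)+c\,\theta_0\Psi .
\]
Together with \eqref{c2}, this gives
\[
\Phi(z_0,\theta_0r,\lambda',\xi')\le c\,\theta_0\Psi+c\,\theta_0^{-n-2}(\eps\Psi+\kappa).
\]
We choose first $\theta_0$, then $\eps$, and finally $\eps_0$.
\end{proof}

\begin{lemma}\label{crit}
There is $\eps_1>0$, depending only on $n,N,p,q,\nu,L,\varpi$, such that $z_0$ is regular whenever \eqref{coupling} holds and $\Phi(z_0,r,\lambda,\xi)+\kappa(r,\lambda)<\eps_1$. In the H\"older case with $\mu>0$, condition {\rm(A3$'$)} suffices, if $\eps_1$ may also depend on $\alpha$ and on a bound for $\lambda+|(u)_{Q_r^\lambda(z_0)}|$.
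\end{lemma}

\begin{proof}
The hypothesis persists for all centres $z$ near $z_0$. For each of them we iterate Lemma~\ref{decay}, obtaining $r_k=\theta_0^kr$, $\lambda_k$, $\xi_k$ and $\Phi_k$. Since $r_k\le2^{-k}r$ and $r_k\lambda_k\le2^{-k}r\lambda$, we have $\kappa(r_k,\lambda_k)\le\kappa_k:=\kappa(2^{-k}r,\lambda)$. Thus
\[
\Phi_{k+1}\le\tfrac12\Phi_k+c\kappa_k,\qquad\Big|\frac{\lambda_{k+1}}{\lambda_k}-1\Big|\le c\sqrt{\Phi_k+\kappa_k},
\]
the second inequality holding for $k\ge1$. For small $\eps_1$ the iteration never stops, and $\Phi_k\to0$ uniformly in $z$. Hence $\lambda_k\le C_\delta r_k^{-\delta}$ for every $\delta>0$. Lemma~\ref{standard} and \eqref{poin} give
\[
\fint_{Q_\rho(z)}|u-(u)_{Q_\rho(z)}|\le C_\delta\rho^{1-c\delta},
\]
uniformly in $z$. By Campanato's characterization, $u\in C^{\beta,\beta/2}$ near $z_0$ for all $\beta<1$.

In the H\"older case $\kappa_k$ decays geometrically, hence so does $\Phi_k$, and $\sum_k\sqrt{\Phi_k+\kappa_k}\le c_\alpha\sqrt{\eps_1}$. Therefore $C^{-1}\le\lambda_k\le C$, and the mean of $|Du-\xi_k|$ over $Q^{\lambda_k}_{r_k}(z)$ is at most $C\sqrt{\Phi_k}\le Cr_k^\beta$ for some $\beta>0$. So $Du$ is H\"older continuous near $z_0$.

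For the last claim, take $\eps_1$ small in terms of $\alpha$. The same sum then shows inductively that $\lambda_k\le8\lambda$. By \eqref{poin}, the means of $u$ on the cylinders $Q^{\lambda_k}_{r_k}(z)$ differ from the first one by at most $cr\lambda$. So (A3) is only used on a bounded set of arguments that is fixed in advance.
\end{proof}

It is enough to control the oscillation in space. For $Q=B\times I$, define
\[
S(Q):=\fint_Q\Big|V(Du)-\fint_BV(Du(y,t))\,dy\Big|^2dx\,dt .
\]
Note that $|Q'|S(Q')\le|Q|S(Q)$ whenever $Q'\subset Q$.

\begin{lemma}\label{spatial}
Let $Q=Q_r^\lambda(z_0)$ be subintrinsic, and suppose that $\eta:=S(Q)/\phi(\lambda)+\kappa(r,\lambda)\le1$.
\begin{itemize}
\item[(i)] There is $\xi$ with $\fint_Q\phi(|Du-\xi|)\le c\eta^\gamma\phi(\lambda)$, where $\gamma=\gamma(p)>0$. This does not require {\rm(A3)}.
\item[(ii)] There is $\eps_2\in(0,\frac12)$, depending only on $n,N,p,q,\nu,L,\varpi$, such that $z_0$ is regular if $Q$ is intrinsic and $\eta\le2\eps_2$.
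\end{itemize}
\end{lemma}

\begin{proof}
Normalize, and let $A$ be as in Lemma~\ref{comp}. Define $m(t)$ by requiring $V(m(t))$ to be the mean of $V(Du)$ on the slice at time $t$. By \eqref{unshift} with $\delta=\eta^{1/3}$,
\[
\fint_Q\phi(|Du-m|)+\phi^*(|A(t,Du)-A(t,m)|)\le c\eta^{1/3}.
\]
With $\gamma=1/(3p')$, Jensen's inequality and \eqref{c1} give $\fint_Q|a(x,t,u,Du)-A(t,m(t))|\le c\eta^\gamma$.

Take $\zeta\in C_c^\infty(B_1^+(x_0))$ with $\int\zeta=1$ and $\|\zeta\|_{C^2}\le c$, and put $\xi(t)=\int\zeta Du\,dx$. Test the system with the derivatives $D_j\zeta$. Since $A(t,m(t))$ does not depend on $x$, we find $|\xi(t)-\xi(t')|\le c\eta^\gamma$ for all $t,t'$. Moreover,
\[
\phi(|\xi(t)-m(t)|)\le c\fint_{B_1^+}\phi(|Du-m(t)|)\,dx .
\]
This proves (i), with $\xi=\xi(t_0)$.

For (ii), use the Luxemburg norm of $L^\phi(Q,dz/|Q|)$. The function $\mu+|Du|$ has norm $1$, and $Du-\xi$ has norm at most $c\eta^{\gamma/q}$. So \eqref{coupling} holds for small $\eta$. Since $\phi_1\le c(\phi+\phi^{1/q})$, we get $\Phi\le c\eta^{\gamma/q}$, and Lemma~\ref{crit} applies.
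\end{proof}

\section{Degenerate regime}\label{S6}

We now consider cylinders in which the excess is comparable to the energy, and show that there are few of them. Let $Q=Q^\lambda_r(z_0)$ be subintrinsic, let $\theta\in(0,1)$, and suppose that $\kappa(r,\lambda)\le\theta^2$. With $v$ as in Lemma~\ref{comp}, set
\[
H:=|V(Du)-V(Dv)|^2+\theta^2r^2|D[V(Dv)]|^2.
\]
Poincar\'e's inequality on the slices, \eqref{c2} and \eqref{c3} show that every cylinder $Q'\subset Q^\lambda_{r/4}(z_0)$ of radius $\theta r$, \emph{whatever its length in time}, satisfies
\begin{equation}\label{H}
|Q'|S(Q')\le c\int_{Q'}H,\qquad\text{where}\qquad\int_{Q^\lambda_{r/4}(z_0)}H\le c\,\theta^2W(Q).
\end{equation}

\begin{lemma}\label{subdiv}
Let $\theta$ be small, depending on $n,p,q$. Let $Q=Q_r^\lambda(z_0)$ be subintrinsic and let $E\subset\widehat Q$. There is a finite family $\F$ of subintrinsic cylinders $Q'=Q^{\lambda'}_{\theta r}(z')\subset Q^\lambda_{r/4}(z_0)$, with $z'\in E$, whose cores cover $E$. They satisfy
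\[
\theta^2\lambda\le\lambda'\le c\,\theta^{-\frac{n+2}2}\lambda,
\]
and each of them is intrinsic or has $\phi(\lambda')=\theta^2\phi(\lambda)$. If $\kappa(r,\lambda)\le\theta^2$, then
\begin{equation}\label{count}
\sum_{Q'\in\F}W(Q')\le c\,\eps_2^{1-j}\,\theta^j|\log\theta|\,W(Q)
\end{equation}
in the following two cases:
\begin{itemize}
\item[(a)] $j=2$, {\rm(A3)} holds, $E\subset\Sigma$, and $\kappa(\theta r,\lambda')\le\eps_2$ for all $Q'\in\F$;
\item[(b)] $j=1$, $z_0\in\Gamma$ and $E\subset\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1. (Choice of the cylinders)} Normalize. Define $\lambda_-$ by $\phi(\lambda_-)=\theta^2$, and put $\lambda_+=c_*\theta^{-(n+2)/2}$ with $c_*\ge1$. For $\ell\in[\lambda_-,\lambda_+]$, the half-length in time of $Q_\theta^\ell$ satisfies
\[
\frac{\theta^2\ell^2}{\phi(\ell)}\le\begin{cases}\theta^2\phi(\ell)^{2/q-1}\le\theta^{4/q}&\text{if }\ell\le1,\\ \theta^2\ell^{2-p}\le c_*\theta^{\gamma_*}&\text{if }\ell\ge1.\end{cases}
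\]
Hence $Q_\theta^\ell(z)\subset Q_{1/4}$ for all $z\in E$, once $\theta$ is small. In particular,
\[
\fint_{Q^\ell_\theta(z)}g\le c\,\phi(\ell)\,\ell^{-2}\theta^{-n-2}.
\]
So $Q^{\lambda_+}_\theta(z)$ is subintrinsic if $c_*=c_*(n)$ is large.

Let $\lambda_z$ be the least $\ell\in[\lambda_-,\lambda_+]$ for which $Q^\ell_\theta(z)$ is subintrinsic. By continuity, either $\lambda_z=\lambda_-$ or $Q^{\lambda_z}_\theta(z)$ is intrinsic. Since $\lambda_-\ge\theta^2$, the values $\lambda_z$ lie in at most $c|\log\theta|$ dyadic intervals. Apply Lemma~\ref{select} to each of these classes. We obtain $\F$, with overlap at most $c|\log\theta|$.

\textit{Step 2. (Counting)} The cylinders with $\lambda'=\lambda_-$ have total weight at most
\[
c\,\theta^2\sum|Q'|\le c\,\theta^2|\log\theta|.
\]
The others are intrinsic. In case (a) their centres are singular, so $S(Q')>\eps_2\phi(\lambda')$ by Lemma~\ref{spatial}(ii). By \eqref{H}, their total weight is at most
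\[
c\,\eps_2^{-1}\sum|Q'|S(Q')\le c\,\eps_2^{-1}\theta^2|\log\theta|.
\]
In case (b) they lie in the layer $T=Q_{1/4}\cap\{x_n<\theta\}$, and $W(Q')\sim\int_{Q'}g$. The trace inequality on the hyperplanes $x_n=\text{const}$ and \eqref{c3} give $\int_T|V(Dv)|^2\le c\theta$. With \eqref{c2} we obtain $\int_Tg\le c\theta$, and \eqref{count} follows.
\end{proof}

If $a$ depends on $u$, the smallness of $\kappa$ requires $r\lambda$ to be small. For $\eps\in(0,1)$, let $\B_\eps$ be the set of points that are centres of intrinsic cylinders $Q_r^\lambda$ with $r\lambda\ge\eps$ and $r$ arbitrarily small.

\begin{lemma}\label{osc}
We have $\dimP\B_\eps\le n+2-p$.
\end{lemma}

\begin{proof}
Group such cylinders according to $r\in[2^{-i},2^{1-i})$ and $\lambda\in[2^l,2^{l+1})$. Then $2^l\ge\eps2^{i-2}$, and $\lambda\ge1$ for large $i$. Apply Lemma~\ref{select} in each group. Each selected cylinder carries energy $\sim\lambda^2r^{n+2}$, so at most $C2^{-2l}2^{i(n+2)}$ are selected. Each core is covered by $c\max\{1,\lambda^2/\phi(\lambda)\}\le c2^{l(2-p)}$ standard cylinders of radius $2^{-i}$.

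For every large $i_0$, the groups with $i\ge i_0$ thus provide a covering of $\B_\eps$. If $d>n+2-p$, the sum of the $d$-th powers of its radii is at most
\[
C\sum_{i\ge i_0}\ \sum_{2^l\ge\eps2^{i-2}}2^{-lp}\,2^{i(n+2-d)}\le C\sum_{i\ge i_0}2^{i(n+2-p-d)},
\]
which tends to $0$ as $i_0\to\infty$.
\end{proof}

\section{Iteration and proofs of the main results}\label{S7}

\begin{lemma}\label{tree}
Let $\delta\in(0,1)$. Let either $X=\Sigma$ and $j=2$, assuming {\rm(A3)}, or $X=\mathcal O\cap\Gamma$ and $j=1$. There are $\theta\in(0,1)$ and a set $\B$ with $\dimP\B\le n+2-p$, empty if $a$ does not depend on $u$, such that $X\setminus\B$ is a countable union of sets $E$ with the following property.

There are finite families $\F_k$ of subintrinsic cylinders $Q$, centred in $X$, with radius $r_k=\theta^kr_0$ and parameters $\lambda_Q$, such that
\begin{equation}\label{sum}
\sum_{Q\in\F_k}\lambda_Q^2\le C\,r_k^{\,j-n-2-\delta}.
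\end{equation}
Each $z\in E$ lies in the cores of a sequence of cylinders $Q^{(k)}\in\F_k$, whose parameters satisfy $C^{-1}\le\lambda_{k+1}/\lambda_k\le C$.
\end{lemma}

\begin{proof}
Choose $\theta$ so small that the factor in \eqref{count} is at most $\theta^{j-\delta}$. Then choose $\eps$ so small that $r\le\eps$ and $r\lambda\le\eps$ imply $\kappa(r,\lambda)\le\theta^2$, and also $\kappa(r,\lambda)\le\eps_2$ if $j=2$. Put $\B=\B_\eps$. If $a$ does not depend on $u$, take instead $\B=\emptyset$ and ignore all conditions on $r\lambda$.

The set $X\setminus\B$ is the union of the sets $X_i$, $i\in\mathbb N$, of points of $X$ that are not centres of intrinsic cylinders with $r\le1/i$ and $r\lambda\ge\eps$. Fix $z\in X_i$ and a small $r_0\le\min\{\eps,1/i\}$. For $1\le\ell\le Cr_0^{-(n+2)/2}$, the cylinders $Q^\ell_{r_0}(z)$ have length at most $Cr_0^{\gamma_*}$ in time, so they stay in $\mathcal O$. The last of them is subintrinsic if $C$ is large, depending on $\|g\|_{L^1}$. Let $Q^{(0)}$ be the subintrinsic one with the least $\ell\ge1$. Either $\ell=1$ or $Q^{(0)}$ is intrinsic, and in both cases $r_0\ell\le\eps$. Countably many cores of such cylinders cover $X_i$. So we may take $E=X_i\cap\widehat{Q^{(0)}}$ and $\F_0=\{Q^{(0)}\}$.

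Given $\F_k$, apply Lemma~\ref{subdiv} to each $Q\in\F_k$ and the set $E\cap\widehat Q$. The resulting cylinders form $\F_{k+1}$. The condition $r\lambda\le\eps$ is inherited, because a new cylinder is either intrinsic and centred in $X_i$, or has a smaller radius and a smaller parameter than $Q$. Hence \eqref{count} applies at every step, and
\[
\sum_{Q\in\F_k}W(Q)\le\theta^{k(j-\delta)}W(Q^{(0)}).
\]
This is \eqref{sum}. The last assertion holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We prove the bounds in the setting of Section~\ref{local}, including the points of $\Gamma$. The theorem follows by translating balls of $\Omega$ into $\R^n_+$.

Apply Lemma~\ref{tree} with $X=\Sigma$, and fix one of the sets $E$ and $l\in\mathbb N$. The core of a cylinder $Q\in\F_k$ with $\lambda_Q\ge1/l$ is covered by at most
\[
c\max\{1,\lambda_Q^2/\phi(\lambda_Q)\}\le C_l\lambda_Q^2
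\]
standard cylinders of radius $r_k$. By \eqref{sum}, all these cores together are covered by $Cr_k^{-n-\delta}$ such cylinders. Since $\sum_kr_k^\delta<\infty$, the set of points of $E$ with $\lambda_k\ge1/l$ for infinitely many $k$ has parabolic dimension at most $n+2\delta$.

A point of $E$ that belongs to none of these sets has $\lambda_k\to0$, and so it lies in $Z$ by Lemma~\ref{standard}. Therefore
\[
\dimP(\Sigma\setminus Z)\le\max\{n+2\delta,\ \dimP\B\}.
\]
We let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
In both settings we are in the H\"older case. By \cite[Theorem 1.1]{OSS} and \cite[Theorems 1 and 2]{Bau}, $Du$ is H\"older continuous near every point $z$ at which $(Du)_{Q_r(z)}$ stays bounded and the mean square oscillation of $V(Du)$ on $Q_r(z)$ tends to zero as $r\to0$. Every point of $Z$ has these two properties. Now apply Theorem~\ref{thm:int}.
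\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
\textit{Step 1. (Flattening)} After changing the constants we may assume that $\mu=1$. Using the Newtonian potential on each slice, write $\partial_tu_0=\div G$ with $G\in L^\infty_tC^\alpha_x$. Flatten the boundary locally by $y=\Theta(x)=(x',x_n-f(x'))$, where $f\in C^{1,\alpha}$. This map has Jacobian $1$. The function $(u-u_0)\circ\Theta^{-1}$ vanishes on $\Gamma$ and solves a system with the field
\[
\tilde a(y,t,w,\xi)=\big[a(x,t,w+u_0,\xi D\Theta+Du_0)-G\big]D\Theta^{T}.
\]
Since $1+|\xi D\Theta+Du_0|$ is comparable to $1+|\xi|$, this field satisfies the same assumptions as $a$, with the same $\alpha$ and with new $\nu,L,\varpi$. It does not depend on $w$ if $a$ does not depend on $u$. We are now in the setting of Section~\ref{local}, with $Z=\emptyset$. So (i) follows from the preceding proof of Theorem~\ref{thm:int}.

It remains to prove (ii). We write $u$ for the transformed solution, and ``almost every'' refers to the measure $dx'\,dt$ on $\Gamma$.

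\textit{Step 2. (Slow growth of the energy)} We claim that, for every $\delta>0$, almost every $z\in\mathcal O\cap\Gamma$ satisfies
\begin{equation}\label{slow}
\fint_{Q_\rho(z)}g\le\rho^{-\delta}\qquad\text{for all small }\rho .
\end{equation}
Apply Lemma~\ref{tree} with $j=1$. The set $\B\cap\Gamma$ is null, because $n+2-p<n+1$. The core of $Q\in\F_k$ meets $\Gamma$ in a set of measure at most $cr_k^{n+1}\lambda_Q^2/\phi(\lambda_Q)$. By \eqref{sum}, the cores with $\phi(\lambda_Q)\ge r_k^{-2\delta}$ cover a part of $\Gamma$ of measure at most $Cr_k^\delta$. By the Borel--Cantelli lemma, $\lambda_k\le Cr_k^{-2\delta}$ at almost every point. Lemma~\ref{standard} then gives \eqref{slow}, since $\delta$ is arbitrary.

\textit{Step 3. (Decay of the spatial excess)} Fix $\delta$ small, depending on $n,N,p,q,\nu,L,\alpha$; the constants $c$ and the exponents below do not depend on it. Let $E\subset\mathcal O\cap\Gamma$ be a compact set on which the inequality in \eqref{slow} holds for all $\rho\le\rho_0$. Countably many such sets cover almost all of $\mathcal O\cap\Gamma$.

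For small $r$ and $z\in E$, put $\lambda=r^{-2\delta/\gamma_*}$ and $R=r\lambda^{(2-p)/2}$. Then $Q^\lambda_r(z)\subset Q_R(z)$, and
\[
\int_{Q_r^\lambda(z)}g\le cR^{n+2}r^{-\delta}=c\,r^\delta\lambda^2r^{n+2}.
\]
So $Q=Q^\lambda_r(z)$ is subintrinsic. As $r\lambda\le\sqrt r$, there is $\beta=\beta(\alpha,\sigma_0)\in(0,1)$ with $\kappa(r,\lambda)\le r^{2\beta}$ for small $r$.

Put $\theta=r^\beta$ and $\rho=\theta r$. Since $\delta$ is small, $Q_\rho(z')\subset Q^\lambda_{r/4}(z)$ for all $z'\in\widehat Q$. By \eqref{H} and Fubini's theorem,
\[
\int_{\Gamma\cap\widehat Q}S(Q_\rho(z'))\,dz'\le\frac c\rho\int_{Q^\lambda_{r/4}(z)}H\le c\,\theta\,\phi(\lambda)\frac{|Q|}r .
\]
Cover $E$ by the cores of such cylinders, using Lemma~\ref{select}. These cylinders have bounded overlap and lie in $\{x_n<r\}$, so $\sum|Q|\le Cr$. Hence
\[
\int_ES(Q_\rho(z))\,dz\le Cr^{\beta-c\delta}\le C\rho^{\beta/3}.
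\]
Apply the Borel--Cantelli lemma along $\rho=2^{-i}$, and use the monotonicity of $|Q|S(Q)$. For almost every $z\in E$ we obtain $S(Q_\rho(z))\le C\rho^{\beta/4}$ for all small $\rho$.

\textit{Step 4. (Conclusion)} Fix such a point $z$, and keep $\lambda$ and $R$ as in Step 3. Then
\[
S(Q_r^\lambda(z))\le\frac{|Q_R(z)|}{|Q^\lambda_r(z)|}\,S(Q_R(z))\le Cr^{\beta/4-c\delta}\le Cr^{\beta/5}.
\]
By Lemma~\ref{spatial}(i), there is a matrix $\xi^{(r)}$ with
\[
\fint_{Q^\lambda_r(z)}\phi(|Du-\xi^{(r)}|)\le Cr^{\gamma\beta/5-c\delta}.
\]
The cylinder $Q_r^\lambda(z)$ contains $Q_\rho(z)$ for $\rho=r\lambda^{(2-q)/2}$, and the ratio of their measures is at most $cr^{-c\delta}$. As $\delta$ is small, there is $\beta'>0$ such that, for all small $\rho$,
\[
\fint_{Q_\rho(z)}\phi(|Du-\xi_\rho|)\le C\rho^{\beta'}
\]
for some matrix $\xi_\rho$.

Comparing the radii $\rho$ and $\rho/2$, we see that $\xi_\rho$ converges to a matrix $\xi$, and that $\fint_{Q_\rho(z)}\phi(|Du-\xi|)\to0$. Now fix $\lambda_0=1+|\xi|$. As $r\to0$, both $\Phi(z,r,\lambda_0,\xi)$ and $\kappa(r,\lambda_0)$ tend to zero. So does $(u)_{Q^{\lambda_0}_r(z)}$, because $u$ vanishes on $\Gamma$. By the last part of Lemma~\ref{crit}, $z$ is regular.
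\end{proof}

\end{document}
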